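\documentclass[11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{mathrsfs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\title[Hodge Spaces of Complete Fans]{Hodge Spaces of Complete Fans and the Threshold for Maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Z_2$ Hodge spaces $H_{pq}(\Sigma)$, $p<k$, of every complete $d$ dimensional fan whose $k$ dimensional orbit closures are projective spaces modulo $2$. This removes reflexivity and projectivity from a theorem of Hower, and the range $p<k$ is optimal for all $k<d$. We show that the hypothesis forces $X_\Sigma$ to be maximal if and only if $k\ge d-1$ or $d\le 4$. The bound $k\ge d-1$ is sharp even for reflexive polytopes: in every large dimension there is a reflexive polytope whose face fan defines a variety with isolated singularities and whose normal fan defines a variety which is not maximal.
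\end{abstract}

\maketitle

\section{Introduction}
In this paper, we determine how much of the mod $2$ homology of a complete toric variety $X_\Sigma$ of dimension $d$ is fixed once its low dimensional orbit closures look like projective spaces. The invariants we use are the $\Z_2$ Hodge spaces $H_{pq}(\Sigma)$, $0\le q\le p\le d$, of Hower [How1]. She considered the normal fan $\Sigma$ of a reflexive polytope whose face fan $\Sigma^*$ has $\Z_2$ regular cones in dimension $e$. She proved that $H_{pq}(\Sigma)=0$ for $q<p<e-1$ and $H_{qq}(\Sigma)=\Z_2$ for $q<e-1$. For $e=d$ she deduced that $X_\Sigma$ is \emph{maximal}, that is, $X_\Sigma(\R)$ and $X_\Sigma(\C)$ have the same total $\Z_2$ Betti number. For $e=d-1$ she verified maximality in one example by computer, and noted that her results do not cover this case.

Section \ref{hodgesec} recalls the Hodge spaces and the two spectral sequences in which they appear. Section \ref{prelimsec} contains constructions with polytopes, and introduces the following notion. A complete toric variety of dimension $k$ is a \emph{$\Z_2$ projective space} if its fan has $k+1$ rays and any $k$ of their primitive generators are independent mod $2$. This holds for the variety of an \emph{odd simplex}, by which we mean a lattice polytope whose vertices are affinely independent mod $2$.

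Sections \ref{completesec} and \ref{collsec} prove the following theorem.

\begin{theorem}\label{thmA}
Let $\Sigma$ be a complete fan of dimension $d$, and let $1\le k\le d$. If every $k$ dimensional orbit closure in $X_\Sigma$ is a $\Z_2$ projective space then
\begin{enumerate}
\item $H_{pq}(\Sigma)=0$ for $q<p<k$,
\item $H_{qq}(\Sigma)=\Z_2$ for $q<k$, generated by any $q$ dimensional orbit closure,
\item $H_p(X_\Sigma(\R))=\Z_2$ for $p<k$,
\item $X_\Sigma$ is maximal if $k\ge d-1$.
\end{enumerate}
\end{theorem}

Under Hower's hypothesis the faces of dimension $e-1$ are odd simplices, so her results are the reflexive case of Theorem \ref{thmA}, with $k=e-1$. With rational coefficients, Kim and Venkatesh [Kim, Theorem 1.12] found the same pattern of Hodge numbers for normal fans of simplicial polytopes. In Section \ref{rangesec} we show that the range in (1) and (2) cannot be enlarged, in any row $q>0$ and for any $d$.

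\begin{theorem}\label{thmB}
For all $1\le k<d$ there is a $d$ dimensional lattice polytope whose $k$ dimensional faces are odd simplices, and whose normal fan satisfies $H_{kq}(\Sigma)\neq 0$ for $0<q<k$ and $\dim H_{kk}(\Sigma)\ge 2$.
\end{theorem}

Section \ref{exsec} is the longest part of the paper. It shows that (4) cannot be improved either, and it answers the question of maximality for $e=d-1$ in the negative.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item For every $d\ge5$ there is a $d$ dimensional lattice polytope whose faces of dimension $d-2$ are odd simplices and whose toric variety is not maximal.
\item For every sufficiently large $d$ there is a $d$ dimensional reflexive polytope such that all cones of dimension $d-1$ in its face fan $\Sigma^*$ are smooth, and the variety $X_\Sigma$ of its normal fan is not maximal.
\end{enumerate}
\end{theorem}

Toric varieties are maximal in dimension at most $3$ by Bihan et al.\ [Bih] and in dimension $4$ by Sine [Sin]. Hower [How2] found a non-maximal one of dimension $6$ by computer. The point of Theorem \ref{thmC} is that maximality can fail when all orbit closures of codimension two are as simple as possible. Together with [Bih] and [Sin], our theorems give a complete classification.

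\begin{corollary}
Fix $1\le k\le d$. The hypothesis of Theorem \ref{thmA} implies that $X_\Sigma$ is maximal if and only if $k\ge d-1$ or $d\le 4$.
\end{corollary}

We do not determine the least dimension in which a reflexive example exists.

Our notation is as follows. The fan $\Sigma$ is complete and lies in $N\otimes\R$, where $N\cong\Z^d$ has dual lattice $M$. The orbit closure of $\sigma\in\Sigma$ is $V(\sigma)$. Normal cones are inner normal cones. For a vector $u$ we write $|u|$ for the sum of its entries and $\|u\|$ for the sum of their absolute values. Homology has coefficients in $\Z_2=\Z/2\Z$.

\section{The $\Z_2$ Hodge spaces and the defects $\delta_p$}\label{hodgesec}
A \emph{cosheaf} $\mathscr F$ on $\Sigma$ consists of $\Z_2$ vector spaces $F_\sigma$ and compatible maps $F_\sigma\to F_\tau$ for $\sigma<\tau$. Its chain complex has $C_p(\mathscr F)=\bigoplus_{\mathrm{codim}\,\sigma=p}F_\sigma$, and the boundary is the sum of these maps. Let $\mathscr E$ be the cosheaf with stalks
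$$N(\sigma):=\bigl(N/(N\cap\R\sigma)\bigr)\otimes\Z_2$$
and the natural projections. Then $H_{pq}(\Sigma):=H_p(\wedge^q\mathscr E)$, and we write $h_{pq}$ for its dimension. We use three facts from [Bih \textsection\textsection 5--7].
\begin{itemize}
\item The cosheaf of group algebras $\Z_2[\mathscr E]$ has as its chain complex the cellular chain complex of $X_\Sigma(\R)$. We denote the boundary by $\partial$.
\item If $E$ is a $\Z_2$ vector space and $I\subset\Z_2[E]$ is the augmentation ideal, then $e\mapsto 1+[e]$ induces natural isomorphisms $\wedge^qE\cong I^q/I^{q+1}$. Filtering by powers of $I$ therefore gives the graded complex $(C_*(\wedge\mathscr E),\overline\partial)$ and a spectral sequence $\overline E^1_{p,q}=H_{pq}(\Sigma)\Rightarrow H_p(X_\Sigma(\R))$.
\item There is a spectral sequence $E^2_{p,q}=H_{pq}(\Sigma)\Rightarrow H_{p+q}(X_\Sigma(\C))$ with differentials $E^r_{p,q}\to E^r_{p-r,q+r-1}$.
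\end{itemize}
Let $\mathrm{gr}\ker\partial_p\subset\ker\overline\partial_p$ be the span of the leading terms of cycles, and put
$$\delta_p:=\dim\bigl(\ker\overline\partial_p/\mathrm{gr}\ker\partial_p\bigr)=\mathrm{rank}\,\partial_p-\mathrm{rank}\,\overline\partial_p\ \ge 0.$$
Counting dimensions gives
\begin{equation}\label{defect}
\sum_q h_{pq}-b_p(X_\Sigma(\R))=\delta_p+\delta_{p+1}.
\end{equation}
So $\overline E^r$ collapses at $\overline E^1$ exactly when all $\delta_p$ vanish. The next lemma is from [How1 \textsection 3.4].

\begin{lemma}\label{lastcol}
Suppose the primitive generators of the rays of $\Sigma$ span a subspace $W\subset N/2N$ of dimension $s$. Then $h_{dq}=\binom{d-s}{q-s}$ and $\delta_d=0$.
\end{lemma}
Indeed, $\ker\overline\partial_d$ is the ideal generated by $\wedge^sW$, and $\ker\partial_d$ consists of the elements of $\Z_2[N/2N]$ invariant under translation by $W$. Both have dimension $2^{d-s}$.

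When $\Sigma$ is the normal fan of a polytope $\Delta\subset M\otimes\R$, we index stalks by the faces $G$ of $\Delta$. Let $L(G)\subset M$ be the lattice of vectors parallel to $G$. Then $N(G)$ is dual to $M(G):=L(G)\otimes\Z_2\subset M/2M$.

\section{Preliminary results}\label{prelimsec}
\subsection{$\Z_2$ projective spaces}\label{projsec}
Suppose $V(\sigma)$ is a $\Z_2$ projective space of dimension $p\ge1$. The cones of its fan are spanned by the proper subsets of its $p+1$ rays. The primitive generators give elements $n_0,\dots,n_p$ of $N(\sigma)$, any $p$ of which are a basis. Hence their only relation is $n_0+\dots+n_p=0$. If $\sigma<\tau$ and $\tau$ is not maximal, the generators outside $\tau$ remain nonzero in $N(\tau)$. They therefore project to odd multiples of the primitive generators for $V(\tau)$, and $V(\tau)$ is again a $\Z_2$ projective space. In particular, the hypothesis of Theorem \ref{thmA} for $k$ implies it for all smaller values.

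Let $G$ be an odd simplex. The edge vectors at any vertex are a basis of $L(G)$ over the local ring $\Z_{(2)}$. The primitive normals of the facets through that vertex differ from the dual basis by units of $\Z_{(2)}$. So $G$ defines a $\Z_2$ projective space, as we stated in the introduction.

\subsection{Systems of inequalities}\label{syssec}
The rest of Section \ref{prelimsec} is needed only for Theorems \ref{thmB} and \ref{thmC}.

A face or a point of a rational polytope is \emph{singular} if its normal cone is not smooth. A \emph{system} is a finite family $(f_v)$ of affine functions on $\R^n$ with integral linear parts. Its \emph{points} are the $x$ with $f_v(x)\ge0$ for all $v$, and $f_v$ is \emph{tight} at $x$ if $f_v(x)=0$. A point is \emph{free} if the linear parts of the functions tight there are independent modulo every prime. This means that they are part of a lattice basis.

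A free point is nonsingular. The converse holds for the \emph{facet system}, which has one function with primitive linear part for each facet. If the constant terms are integers, a free vertex is a lattice point.

\begin{lemma}\label{truncate}
Let $P$ be a rational polytope and $G$ a possibly empty union of faces. Suppose every singular face meeting $G$ is a vertex. Then there is a rational polytope which agrees with $P$ near $G$ and has no singular point outside $G$. Its normal fan refines that of $P$ and retains all smooth cones.
\end{lemma}
To prove the lemma, we apply toric resolution [Ful \textsection 2.6] to the normal fan with the cones of the singular vertices in $G$ removed. First we star subdivide each nonsimplicial cone at a relative interior vector, in order of decreasing dimension. Then, as long as a maximal cone with primitive generators $v_i$ is not smooth, we star subdivide at a nonzero lattice vector $\sum t_iv_i$ with $0\le t_i<1$. This replaces each maximal cone containing that vector by cones of smaller multiplicity, so the process stops. Every center lies in the relative interior of a nonsmooth cone, which is normal to a face disjoint from $G$. The subdivision is realized by cutting off that face with a nearby hyperplane. This changes nothing near $G$, and Lemma \ref{truncate} follows.

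Let $P$ be a lattice polytope, and let $\Phi^+$ be the smooth fan given by Lemma \ref{truncate} for $G=\emptyset$. Let $m_v$, $v\in R$, be its primitive ray generators, and put
\begin{equation}\label{ell}
a_v:=-\min_P m_v,\qquad \ell_v:=m_v+a_v .
\end{equation}
The system $(\ell_v)$ defines $P$. The functions tight at a point are those with $m_v$ in its normal cone, so the free points are exactly the nonsingular ones. We call $h\in\R^R$ \emph{ample} if $(m_v+h_v)$ defines a polytope with normal fan $\Phi^+$. All points of such a system are free. The ample vectors form an open convex cone which contains positive vectors and has $a=(a_v)$ in its closure.

\subsection{Odd extensions}
\begin{definition}
An \emph{odd extension} of a lattice polytope $P$ is a lattice polytope $Q\subset N\otimes\R$ with $0\in\mathrm{int}\,Q$ such that
\begin{enumerate}
\item every facet of $Q$ has odd lattice distance from $0$,
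\item some dilate of $P$, again denoted $P$, is a proper face of $Q$,
\item every singular point of $Q$ is a singular point of $P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{cayley}
A lattice polytope $P$ of dimension $n$ has an odd extension of every dimension $d>n$.
\end{lemma}
After dilating and translating $P$, we may assume the $a_v$ in (\ref{ell}) are positive and even. Choose ample vectors $h^1,\dots,h^{d-n}$ of positive integers whose sum has only odd entries. On $\R^n\times\R^{d-n}$ consider the system
$$w_j,\qquad d-n+1-|w|,\qquad \ell_v(x)+\sum_j w_jh^j_v .$$
The first two kinds of functions define a simplex in $w$, all of whose points are free. The face $w=0$ is $P$, and for $w\ne0$ the vector $a+\sum w_jh^j$ is ample. So all points are free except the singular points of $P$, and all vertices are lattice points. Every function has a positive odd value at $x=0$, $w=(1,\dots,1)$. Taking this point as origin proves Lemma \ref{cayley}.

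Given an odd extension $Q$, let $c$ be the least common multiple of the distances to its facets. We define the lattice polytope
\begin{equation}\label{Delta}
\Delta:=cQ^*=\{m \mid \langle m,x\rangle\ge -c \text{ for all } x\in Q\}.
\end{equation}
Its face fan is the normal fan of $Q$, and its vertices are odd multiples of the primitive facet normals of $Q$. Hence \emph{a face of $\Delta$ dual to a nonsingular face of $Q$ is an odd simplex.}

Let $J$ be the face of $\Delta$ dual to $P$, so that $\dim J=d-n-1$. Let $M_0\cong\Z^n$ be dual to the lattice parallel to $P$. The proper faces of $\Delta$ containing $J$ correspond to the cones $C\subset M_0\otimes\R$ of the normal fan of $P$, and we denote them $G_C$. We have $\dim G_C=\dim J+\dim C$ and $G_C\cap G_{C'}=G_{C\cap C'}$. Put $[C]:=(M_0\cap\R C)\otimes\Z_2$.

\begin{lemma}\label{split}
There are isomorphisms $M(G_C)\cong[C]\oplus M(J)$ compatible with inclusions of cones.
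\end{lemma}
The lattice $L(G_C)$ consists of the $m\in M$ vanishing on the face $F$ of $P$ normal to $C$. The restriction $\pi:M\to M_0$ maps it to $M_0\cap\R C$ with kernel $L(J)$. Any element of $M_0\cap\R C$ lifts to an $m\in M$ with a constant integer value $b$ on $F$. If $o$ is a vertex of $J$, then $cm+bo$ lies in $L(G_C)$ and has image $c\pi(m)$. So the image has odd index, and
$$0\longrightarrow M(J)\longrightarrow M(G_C)\longrightarrow[C]\longrightarrow0$$
is exact. One linear retraction $M/2M\to M(J)$ splits all these sequences at once, which proves Lemma \ref{split}.

\section{$\Z_2$ Hodge spaces for complete fans}\label{completesec}
\subsection{The cosheaves $\mathscr B$ and $\mathscr A$}
For $\sigma\in\Sigma$ let $B_\sigma$ be the space of $\Z_2$ valued functions on the set of maximal cones containing $\sigma$. It has a basis of indicator functions $e_\gamma$. Restriction of functions makes these spaces a cosheaf $\mathscr B$. The constant functions form a copy of the constant cosheaf, and we define $\mathscr A$ by
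\begin{equation}\label{euler}
0\longrightarrow\Z_2\longrightarrow\mathscr B\longrightarrow\mathscr A\longrightarrow0.
\end{equation}
This sequence exists on every complete fan. It replaces the one which is built from the polar polytope in [How1 \textsection 4.2]. The decomposition in the next proof is modelled on Brion's [Bri \textsection 1.2], as used in [How1 \textsection 4.3].

\begin{lemma}\label{model}
Let $\Sigma$ be any complete fan and let $0\le p<d$.
\begin{enumerate}
\item $H_p(\wedge^q\mathscr A)$ is $\Z_2$ if $p=q$ and zero otherwise.
\item $H_p(\Z_2[\mathscr A])=\Z_2$.
\end{enumerate}
\end{lemma}
The complex of the constant cosheaf is the augmented cellular cochain complex of the sphere $S^{d-1}$, reindexed. Its homology is $\Z_2$ in degree $0$, which gives (1) for $q=0$.

For $q\ge1$, the cosheaf $\wedge^q\mathscr B$ is a direct sum over the sets $S$ of $q$ maximal cones. The summand for $S$ is spanned by $\bigwedge_{\gamma\in S}e_\gamma$. It has stalk $\Z_2$ on the faces of $\tau_S:=\bigcap_{\gamma\in S}\gamma$ and is zero elsewhere. If $\tau_S\ne0$, its complex is the augmented cochain complex of a polytope, namely a cross section of $\tau_S$, and is acyclic. If $\tau_S=0$, its complex is concentrated in degree $d$. Hence
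\begin{equation}\label{acyclic}
H_p(\wedge^q\mathscr B)=0\quad\text{for}\quad q\ge1,\ p<d.
\end{equation}
Multiplication by the constant function $\mathbf 1$ gives an exact sequence
$$0\longrightarrow\wedge^{q-1}\mathscr A\longrightarrow\wedge^q\mathscr B\longrightarrow\wedge^q\mathscr A\longrightarrow0.$$
By (\ref{acyclic}) we have $H_p(\wedge^q\mathscr A)\cong H_{p-1}(\wedge^{q-1}\mathscr A)$ for $p<d$, and (1) follows by induction.

For (2), note that each restriction map of $\mathscr B$ sends $e_\gamma$ to $e_\gamma$ or to $0$. Thus
$$\bigwedge_{\gamma\in S}e_\gamma\longmapsto\prod_{\gamma\in S}(1+[e_\gamma])$$
is an isomorphism of cosheaves $\wedge\mathscr B\cong\Z_2[\mathscr B]$. By (\ref{acyclic}), the augmentation $\Z_2[\mathscr B]\to\Z_2$ is an isomorphism on $H_p$ for $p<d$. Multiplication by $1+[\mathbf 1]$ gives an exact sequence
$$0\longrightarrow\Z_2[\mathscr A]\longrightarrow\Z_2[\mathscr B]\longrightarrow\Z_2[\mathscr A]\longrightarrow0.$$
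The augmentation factors through $\Z_2[\mathscr A]$, so the surjection $H_0(\Z_2[\mathscr B])\to H_0(\Z_2[\mathscr A])$ is bijective. The connecting maps $H_p(\Z_2[\mathscr A])\to H_{p-1}(\Z_2[\mathscr A])$ are then bijective for $1\le p<d$. This proves Lemma \ref{model}.

\subsection{The spaces $H_{pq}(\Sigma)$ for $p<k$}
We now assume the hypothesis of Theorem \ref{thmA}.

\begin{lemma}\label{compare}
The cosheaves $\mathscr A$ and $\mathscr E$ are isomorphic on the cones of codimension at most $k$.
\end{lemma}
Both vanish on maximal cones. Let $1\le\mathrm{codim}\,\sigma\le k$. A maximal cone $\gamma$ containing $\sigma$ omits exactly one ray of the fan of $V(\sigma)$. We send $e_\gamma$ to the class in $N(\sigma)$ of the primitive generator of that ray. By Section \ref{projsec} this is an isomorphism $A_\sigma\to N(\sigma)$.

Let $\sigma<\tau$ with $\tau$ not maximal. If $\gamma$ does not contain $\tau$, the omitted ray lies in $\tau$ and its generator maps to $0$ in $N(\tau)$. If $\gamma$ contains $\tau$, the generator maps to that of the ray omitted by $\gamma$ in the fan of $V(\tau)$. So the isomorphisms commute with restriction, and Lemma \ref{compare} holds.

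Homology in degrees $p<k$ involves only cones of codimension at most $k$. Lemmas \ref{model} and \ref{compare} therefore give parts (1) and (3) of Theorem \ref{thmA}, and $H_{qq}(\Sigma)=\Z_2$ for $q<k$.

It remains to identify the generator. The group $C_q(\wedge^q\mathscr E)$ has one basis element $[V(\tau)]$ for each cone $\tau$ of codimension $q$. Suppose $\tau$ and $\tau'$ share a facet $\sigma$. They determine two of the elements $n_0,\dots,n_{q+1}\in N(\sigma)$, and the wedge of the other $q$ has boundary $[V(\tau)]+[V(\tau')]$. In a complete fan any two cones of equal dimension are joined by a chain of such pairs. So all $[V(\tau)]$ are homologous, and part (2) follows.

\begin{remark}
If the $k$ dimensional orbit closures are isomorphic to $\mathbb P^k$, the same proof gives (1) and (2) over $\Z$. One uses integer valued functions in (\ref{euler}) and incidence signs in the boundary maps.
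\end{remark}

\subsection{The column $p=k$}\label{rangesec}
We prove Theorem \ref{thmB} using cochains. Let $\Sigma$ be the normal fan of a lattice polytope $\Delta$. Maximal cones correspond to vertices, so the dual $A_G^*$ is the space of formal sums of an even number of vertices of $G$. Evaluating these sums in $M/2M$ gives maps
\begin{equation}\label{phi}
\phi:A_G^*\longrightarrow M(G).
\end{equation}
They commute with inclusions of faces and are bijective when $G$ is an odd simplex.

Suppose all $k$ dimensional faces are odd simplices. Then $\phi$ identifies the cochain complexes $\bigoplus_G\wedge^qA_G^*$ and $\bigoplus_G\wedge^qM(G)$ in degrees at most $k$. In degree $k$ they have the same coboundaries, and every cocycle of the first is a cocycle of the second. By Lemma \ref{model}, it suffices to find, for $1\le q\le k$, a $k$-cocycle of the second complex which is not a cocycle of the first.

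If $k=d-1$, take $\Delta=\mathrm{conv}\{\pm e_1,\dots,\pm e_d\}$. Opposite facets have the same space $M(G)$, and we put the same nonzero element of $\wedge^qM(G)$ on two of them. These elements cancel in $\wedge^q(M/2M)$. They do not cancel in $\wedge^qA^*_\Delta$, since the two facets have no common vertex.

If $n:=d-k\ge2$, choose a lattice $n$-simplex $P$ whose primitive facet normals all have the same class $\overline m$ mod $2$. For instance, replace the normals $m_i$ of any lattice simplex by $2tm_i+e_1$ with $t$ large. Define $\Delta$ by Lemma \ref{cayley} and (\ref{Delta}). Singular faces of $P$ have dimension at most $n-2$, so all $k$ dimensional faces of $\Delta$ are odd simplices. As $\dim J=k-1$, we may choose $0\ne\alpha\in\wedge^{q-1}M(J)$. Using Lemma \ref{split}, put $\overline m\wedge\alpha$ on $G_\rho$ for each ray $\rho$ of the normal fan of $P$.

A face of dimension $k+1$ which contains one $G_\rho$ is $G_C$ for a two dimensional cone $C$. It contains exactly two of them, $G_\rho$ and $G_{\rho'}$, so we have a cocycle. In the first complex the two terms could cancel only inside $\wedge^qA^*_{G_\rho}\cap\wedge^qA^*_{G_{\rho'}}=\wedge^qA^*_J$. Since $\overline m\wedge\alpha\notin\wedge^qM(J)$, they do not. This proves Theorem \ref{thmB}.

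\section{Collapsing of the spectral sequences}\label{collsec}
Under the hypothesis of Theorem \ref{thmA}, parts (1)--(3) show that the left side of (\ref{defect}) is zero for $p<k$. Hence $\delta_p=0$ for $p\le k$. Also $\delta_d=0$ by Lemma \ref{lastcol}. If $k\ge d-1$, all defects vanish and
$$\sum_p b_p(X_\Sigma(\R))=\sum_{p,q}h_{pq}\ge\sum_j b_j(X_\Sigma(\C)).$$
The Smith--Thom inequality is the reverse inequality between the outer terms. So $X_\Sigma$ is maximal and both spectral sequences collapse. This completes the proof of Theorem \ref{thmA}.

\begin{remark}
For $k\ge d-1$ we obtain all the Hodge numbers. Let $f_p$ be the number of cones of codimension $p$, and let $s$ be as in Lemma \ref{lastcol}. The Euler characteristic of the $q$th row gives
$$h_{d-1,q}=\binom{d-s}{q-s}+(-1)^{d-q}+\sum_{p=q}^d(-1)^{d-1-p}\binom pq f_p\quad\text{for}\quad q\le d-2.$$
For $q=d-1$ the term $(-1)^{d-q}$ is omitted.
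\end{remark}

\begin{remark}
There are finitely many reflexive polytopes in each dimension, but part (4) applies to infinitely many combinatorial types for each $d\ge2$. Take a simplicial $d$-polytope whose graph is properly colored with $d$ colors, such as a barycentric subdivision. Dilate it, and move each vertex of color $i$ to a nearby lattice point congruent to $e_i$ mod $2$. All facets are then odd simplices.
\end{remark}

\section{Examples which are not maximal}\label{exsec}
When $k=d-2$, the only defect which can be nonzero is $\delta_{d-1}$. We construct a four dimensional polytope all of whose odd extensions make $\delta_{d-1}$ large. We then show that the extension can be chosen reflexive.

\subsection{A four dimensional polytope}\label{seedsec}
Let $U=\Z^4/2\Z^4$ have basis $\xi_1,\xi_2,\eta_1,\eta_2$. Put $\xi_3=\xi_1+\xi_2$, $\eta_3=\eta_1+\eta_2$ and $\zeta_j=\xi_j+\eta_j$. Each row and each column of the array
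$$\begin{matrix}\xi_1&\xi_2&\xi_3\\ \eta_1&\eta_2&\eta_3\\ \zeta_1&\zeta_2&\zeta_3\end{matrix}$$
is the set of nonzero vectors of a plane in $U$. We call the rows $\Pi_\xi,\Pi_\eta,\Pi_\zeta$ and the columns $\Pi_1,\Pi_2,\Pi_3$. (The parity argument below resembles the one for Mermin's magic square [Mer].) Let $\Gamma$ be the graph whose $15$ nodes are these six planes and nine vectors, with an edge labelled $n$ between $\Pi$ and $n$ whenever $n\in\Pi$. Let $\Gamma_r$ be the disjoint union of $r$ copies of $\Gamma$.

\begin{lemma}\label{seed}
There is a lattice polytope $P_r\subset\R^4$ with vertices $p_i$ indexed by the nodes of $\Gamma_r$, and possibly other vertices, with the following properties.
\begin{enumerate}
\item Every singular point of $P_r$ is one of the $p_i$.
\item If $i$ and $j$ are joined by an edge labelled $n$, the normal cones $C_i$ and $C_j$ at $p_i$ and $p_j$ meet in a facet whose primitive normal is $n$ mod $2$.
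\item For all other $i\ne j$ we have $C_i\cap C_j=0$.
\end{enumerate}
\end{lemma}
We start with a cyclic $4$-polytope with $15r$ vertices. It is simplicial and any two vertices span an edge [Gru \textsection 4.7]. Dilate it and move its vertices to nearby lattice points $p_i$, with $p_i\equiv0$ mod $2$ if $i$ is a plane and $p_i\equiv n$ if $i$ is the vector $n$. Let $D_i$ be the normal cone of the resulting polytope at $p_i$. For an edge $ij$ of $\Gamma_r$ labelled $n$, the wall $D_i\cap D_j$ has primitive normal $n$ mod $2$. Choose a smooth three dimensional cone $T_{ij}$ whose rays lie in the relative interior of this wall.

\begin{claim}
For each $i$ there is a four dimensional rational cone $C_i$ with smooth facets which is generated by the $T_{ij}$ and by finitely many vectors interior to $D_i$.
\end{claim}
Any cone $C$ with generators of this kind has the $T_{ij}$ as facets, and meets $\partial D_i$ only in their union. We begin with $C=\sum_jT_{ij}$, which is four dimensional because $i$ has at least two neighbors, and we enlarge it repeatedly.

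Let $u_0$ be a lattice vector in the relative interior of a nonsmooth proper face of $C$. It lies in no $T_{ij}$, so it is interior to $D_i$. Let $z$ be a lattice vector interior to $C$, and put $u=au_0-bz$ for positive integers $a,b$. If $a/b$ is large, then $u$ is interior to $D_i$, beyond the facets of $C$ containing $u_0$, and strictly beneath the others. By [Gru \textsection 5.2], the boundary of $C+\R_{\ge0}u$ is then the star subdivision of $\partial C$ at $u_0$, with $u_0$ replaced by $u$. Doing this once for each nonsimplicial facet makes $\partial C$ simplicial.

We next lower multiplicities, choosing $u_0$ as in the proof of Lemma \ref{truncate}. We must ensure that replacing $u_0$ by $u$ does not raise them again. For a new facet spanned by primitive vectors $v_1,v_2$ and by $u_0$, put
$$A=v_1\wedge v_2\wedge u_0,\qquad B=v_1\wedge v_2\wedge z\qquad\text{in}\quad\wedge^3\Z^4\cong\Z^4.$$
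These are independent because $z$ is interior to $C$, so the matrix $(A,B)$ has a nonzero $2\times2$ minor $\mu$. Choose $b$ divisible by these minors for all new facets, and choose $a$ large and prime to $b$. A divisor $g$ of $v_1\wedge v_2\wedge u=aA-bB$ divides $a\mu$ and $b\mu$. So it divides $\mu$, hence $b$, hence $aA$, hence $A$. The multiplicity of the new facet is therefore at most the gcd of the entries of $A$. This is less than the multiplicity of the facet it replaces. So the process stops, and the claim holds.

The cones $C_i$ satisfy (2) and (3), and $C_j\cap D_i\subset C_i$ for all $j$. Intersect the translated dual cones $p_i+C_i^\vee$ with each other and with a large cube. By the last inclusion, $p_i$ is a vertex of this polytope with normal cone $C_i$. Applying Lemma \ref{truncate} with $G$ the set of all $p_i$, and dilating, we obtain Lemma \ref{seed}.

\subsection{Failure of maximality}\label{failsec}
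\begin{proposition}
Let $Q$ be an odd extension of $P_r$ of dimension $d\ge5$, and let $\Sigma$ be the normal fan of $\Delta=cQ^*$. Then the faces of $\Delta$ of dimension $d-2$ are odd simplices, $\delta_{d-1}\ge2^{d-5}r$, and
$$\sum_jb_j(X_\Sigma(\C))-\sum_pb_p(X_\Sigma(\R))\ge2^{d-4}(r-32).$$
\end{proposition}
All proper faces of $\Delta$ other than the facets $F_i:=G_{C_i}$ are dual to nonsingular faces of $Q$, so they are odd simplices. Put $U':=N(J)$, which has dimension $d-5$. Lemmas \ref{split} and \ref{seed} give
$$N(F_i)=U\oplus U',\qquad N(F_i\cap F_j)=\begin{cases}U/\langle n\rangle\oplus U'&\text{if $ij$ is an edge labelled $n$,}\\ U'&\text{for all other $i\ne j$,}\end{cases}$$
and the restriction maps are the projections. For both $\partial$ and $\overline\partial$, a cycle of degree $d-1$ is a family of elements, one for each facet, which agree on the faces of dimension $d-2$.

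We define a linear map
$$\Theta:\ker\overline\partial_{d-1}\longrightarrow(\wedge U')^{\oplus r}.$$
Let $\Omega$ be a cycle and $\Pi$ a plane in one copy of $\Gamma$. Project $\Omega_{F_\Pi}$ to $\wedge(U/\Pi)\otimes\wedge U'$, and take its component in $\wedge^2(U/\Pi)\otimes\wedge U'=\wedge U'$. The sum over the six planes is the coordinate of $\Theta(\Omega)$ for that copy. The bound on $\delta_{d-1}$ follows from the next two claims.

\begin{claim}
$\Theta$ vanishes on $\mathrm{gr}\ker\partial_{d-1}$.
\end{claim}
Let $z$ be a cycle for $\partial$ with entries in $I^q$. Choose a basis $(u_t)$ of $U'$ and write
$$z_{F_i}=\sum_Sz_{i,S}\otimes\prod_{t\in S}(1+[u_t]),\qquad z_{i,S}\in I^{q-\#S}\subset\Z_2[U].$$
Only the sets $S$ with $q-2$ elements contribute to the value of $\Theta$ on $z$ mod $I^{q+1}$. Fix such a set, and view $z_i:=z_{i,S}\in I^2$ as a function on $U$. For $n\in\Pi$, the elements $z_\Pi$ and $z_n$ have the same image in $\Z_2[U/\langle n\rangle]$, so
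$$z_\Pi(0)+z_\Pi(n)=z_n(0)+z_n(n).$$
Add these equations over the $18$ edges of one copy of $\Gamma$. Each right side occurs twice, and we get
$$\sum_\Pi\ \sum_{x\in\Pi}z_\Pi(x)=0.$$
The inner sum is the value at $0$ of the image of $z_\Pi$ in $\Z_2[U/\Pi]$. That image lies in $I^2\cong\wedge^2(U/\Pi)$, which consists of the two constant functions. So the double sum is the coefficient of $\bigwedge_{t\in S}u_t$ in the corresponding coordinate of $\Theta$, and the claim holds.

\begin{claim}
$\Theta$ is surjective.
\end{claim}
Fix a copy of $\Gamma$. With indices mod $3$, assign to its planes the following elements of $\wedge^2U$:
$$\omega_{\Pi_\xi}=\xi_1\wedge\eta_2+\eta_1\wedge\xi_2,\quad\omega_{\Pi_\eta}=\xi_1\wedge\xi_2,\quad\omega_{\Pi_\zeta}=0,\quad\omega_{\Pi_j}=\zeta_j\wedge\xi_{j+1}.$$
For every $j$ we have $\omega_{\Pi_\xi}=\xi_j\wedge\eta_{j+1}+\eta_j\wedge\xi_{j+1}$ and $\omega_{\Pi_\eta}=\xi_j\wedge\xi_{j+1}$. Hence $\omega_{\Pi_j}$ agrees with $\omega_{\Pi_\xi}$ mod $\xi_j$, with $\omega_{\Pi_\eta}$ mod $\eta_j$, and with $\omega_{\Pi_\zeta}$ mod $\zeta_j$. The image of $\omega_\Pi$ in $\wedge^2(U/\Pi)$ is nonzero for $\Pi=\Pi_\eta$ and zero for the other five planes.

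Give each vector node the element of its column, and set $\omega_i=0$ on the other copies of $\Gamma$. For $\alpha\in\wedge^{q-2}U'$ put $\Omega_{F_i}:=\omega_i\wedge\alpha$. Viewed as alternating $q$-forms on the spaces $M(F_i)$, these agree on every $M(F_i\cap F_j)$.

To extend them to the remaining facets, fix a vertex $o$ of $J$. Define an alternating $q$-form $\beta$ on the $\Z_2$ vector space with basis the vertices of $\Delta$ by
$$\beta(v_1,\dots,v_q)=\begin{cases}\Omega_{F_i}(v_1-o,\dots,v_q-o)&\text{if $v_1,\dots,v_q\in F_i$,}\\0&\text{if no $F_i$ contains them all.}\end{cases}$$
This is well defined because $o$ lies in every $F_i$. With $\phi$ as in (\ref{phi}), the restriction of $\beta$ to $A^*_{F_i}$ is $\phi^*\Omega_{F_i}$. For every other proper face $G$, let $\Omega_G$ be the restriction of $\beta$ to $A_G^*\cong M(G)$. The form of each facet then restricts to $\Omega_G$ on each of its faces $G$ of dimension $d-2$. So $\Omega$ is a cycle. Its image under $\Theta$ is $\alpha$ in the chosen coordinate and zero in the others, which proves the claim.

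By (\ref{defect}) we now have
$$\sum_pb_p(X_\Sigma(\R))\le\sum_{p,q}h_{pq}-2^{d-4}r.$$
Each differential of the complex spectral sequence from $E^2$ on lowers $p$ by at least two. So it starts in the column $p=d$ or ends in a column $p\le d-3$. These have total dimension at most $2^{d-1}+d-2\le2^d$, by Lemma \ref{lastcol} and Theorem \ref{thmA}. The ranks of all these differentials thus add up to at most $2^d$, and
$$\sum_jb_j(X_\Sigma(\C))\ge\sum_{p,q}h_{pq}-2^{d+1}.$$
This proves the proposition. Taking $r=33$ and using Lemma \ref{cayley}, we obtain part (1) of Theorem \ref{thmC}.

\subsection{Reflexive extensions}\label{reflsec}
Haase and Melnikov [Haa] used wedges to show that every lattice polytope is a face of a reflexive one. A wedge over a facet which misses a singular vertex turns that vertex into a singular edge, so their construction does not keep singularities isolated. We first enlarge the polytope so that only facets through all the singular vertices need to be wedged.

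\begin{proposition}
Let $P$ be a lattice polytope of positive dimension whose singular points are vertices. Then $P$ has a reflexive odd extension of every sufficiently large dimension.
\end{proposition}

Let $p_i$ denote the singular vertices of $P$, and also their images in dilates. For a system with linear parts $m_v$, let $Z_i$ be the set of indices tight at $p_i$. We say that a vector $h$ is \emph{resolving} if, for each $i$, all points of the system $(m_v+h_v)_{v\in Z_i}$ are free. For the system (\ref{ell}), an ample vector is resolving: the normal fan of the polyhedron defined by $(m_v+h_v)_{v\in Z_i}$ is the restriction of $\Phi^+$ to the normal cone at $p_i$.

\begin{lemma}\label{first}
A dilate of $P$ is a proper face of a lattice polytope $P'$ with the following properties. The singular points of $P'$ are among the $p_i$. The facet system of $P'$ has an integral resolving vector which is positive on the facets containing $P$ and zero on the others.
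\end{lemma}
Take the system $(\ell_v)$ of (\ref{ell}) and an ample vector $h$ of positive integers. Add an index $0$, with the constant function $\ell_0=1$ and an integer $h_0>\sum_{v\ne0}h_v$. The function $g_i:=\sum_{v\in Z_i}\ell_v$ vanishes on $P$ only at $p_i$. With one new coordinate $w_v$ for each index, consider the system
\begin{equation}\label{sys1}
w_v,\qquad\ell_v(x)-w_v,\qquad g_i(x)-\sum_{v\notin Z_i}w_v .
\end{equation}
It defines a full dimensional rational polytope whose face $w=0$ is $P$. The points of $P$ other than the $p_i$ are free. The functions tight at $p_i$ are the case $\lambda=0$ of the system
\begin{equation}\label{local}
w_v+\lambda h_v\ \ (\text{all }v),\qquad\ell_v(x)-w_v\ \ (v\in Z_i),\qquad g_i(x)-\sum_{v\notin Z_i}w_v .
\end{equation}
Their linear parts are primitive. For $x$ interior to $P$ they cut out a product of intervals and a simplex in $w$, so they define distinct facets through $p_i$.

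Let $\lambda\in\{0,1\}$ and let $(x,w)$ be a point of (\ref{local}). Then $\ell_v(x)+\lambda h_v\ge0$ for $v\in Z_i$. Suppose there is a nontrivial relation, modulo some prime, among the linear parts of the tight functions.

If the relation involves the last function, it involves all $w_v+\lambda h_v$ with $v\notin Z_i$. So $g_i(x)=-\lambda\sum_{v\notin Z_i}h_v$. For $\lambda=1$ this contradicts $g_i(x)\ge-\sum_{v\in Z_i}h_v>-h_0$. For $\lambda=0$ it gives $x=p_i$.

Otherwise the relation involves only pairs $w_v+\lambda h_v$ and $\ell_v-w_v$ with $v\in Z_i$, with equal coefficients in each pair. It is then a relation among the $m_v$ with $\ell_v(x)+\lambda h_v=0$. This is impossible for $\lambda=1$, since $h$ is ample. For $\lambda=0$ it again gives $x=p_i$.

For $\lambda=0$, the equation $x=p_i$ forces $w=0$. So the $p_i$ are the only points of (\ref{sys1}) near $P$ which can be singular. The case $\lambda=1$ says that $h$, placed on the facets $w_v=0$, is resolving. Applying Lemma \ref{truncate} with $G=P$, and dilating, we obtain Lemma \ref{first}.

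From now on $(m_v+a_v)_{v\in R}$ denotes the facet system of $P'$, and $Z_i$ and $h$ refer to this system. After a dilation and a translation, all $a_v$ are positive integers.

\begin{lemma}\label{open}
The resolving vectors form an open set which is stable under positive scaling. Given $K$, there is a $t_0$ such that all points of $(m_v+ta_v+h'_v)_{v\in R}$ are free whenever $t\ge t_0$ and $h'$ is resolving with $\|h'\|\le K$.
\end{lemma}
For $T\subset Z\subset R$, let $Y(T,Z)$ be the set of $b\in\R^R$ such that $(m_v+b_v)_{v\in Z}$ has a point where all of $T$ is tight. It is a projection of a polyhedral cone, so it is a closed cone. Call $T$ dependent if $(m_v)_{v\in T}$ is dependent modulo some prime. The resolving vectors are those lying in no $Y(T,Z_i)$ with $T$ dependent, which gives the first statement.

For the second, choose $t_0$ so that $K/t_0$ is less than the distance from $a$ to each cone $Y(T,R)$ not containing $a$. Suppose a dependent set $T$ is tight at a point $x$ of the system. Then $a+h'/t\in Y(T,R)$, and so $a\in Y(T,R)$. Thus $T$ is tight at a singular point of $P'$, and $T\subset Z_i$ for some $i$. The point $x-tp_i$ shows that $h'\in Y(T,Z_i)$, a contradiction. This proves Lemma \ref{open}.

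Fix an index $v_0$ with $h_{v_0}>0$. Replace $h$ by a large multiple, and add a bounded amount to $h_{v_0}$. In this way we arrange that $\nu:=|h|$ is prime to $|a|$ and that every $h'$ with $\|h'-h\|\le2$ is resolving. Partition $\{1,\dots,\nu\}$ into sets $S_v$ with $h_v$ elements, and put $\epsilon_j:=\nu^2+j$. For a large integer $t$, and new coordinates $u\in\R^R$ and $y\in\R^\nu$, consider the system
\begin{equation}\label{sys2}
u_v,\qquad y_j+|u|,\qquad y_j+\epsilon_j,\qquad f_v:=m_v(x)+ta_v-u_v-\sum_{j\in S_v}y_j .
\end{equation}
It defines a bounded polytope whose face $u=0$, $y=0$ is $tP'$.

\begin{lemma}\label{second}
For large $t$, all points of (\ref{sys2}) other than the points $(tp_i,0,0)$ are free.
\end{lemma}
Consider a relation, modulo a prime, among the linear parts of the functions tight at $(x,u,y)$. Let $\beta_v$, $\gamma_j$, $\gamma'_j$, $\alpha_v$ be its coefficients, in the order of (\ref{sys2}). Then
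\begin{equation}\label{rel}
\sum_v\alpha_vm_v=0,\qquad\alpha_v=\beta_v+\sum_{j=1}^\nu\gamma_j,\qquad\alpha_v=\gamma_j+\gamma'_j\quad(j\in S_v).
\end{equation}
Put $\mu_j:=\min(\epsilon_j,|u|)$, so that $y_j\ge-\mu_j$. Define
$$h'_v:=\sum_{j\in S_v}\mu_j-u_v\quad\text{if }|u|\le\epsilon_\nu,\qquad\quad h'_v:=\sum_{j\in S_v}\mu_j\quad\text{if }|u|>\epsilon_\nu .$$
Since $f_v\ge0$, the vector $x$ is a point of the system $(m_v+ta_v+h'_v)$.

We check that $v$ is tight in this system whenever $\alpha_v\ne0$. In that case $f_v=0$, and the last equation of (\ref{rel}) gives $y_j=-\mu_j$ for $j\in S_v$. This suffices if $|u|\le\epsilon_\nu$. If $|u|>\epsilon_\nu$, no $y_j+|u|$ is tight, so $\beta_v=\alpha_v\ne0$ and $u_v=0$, as needed.

Suppose $u\ne0$. We have $1-1/\nu<\mu_j/\mu_\nu\le1$ for all $j$, and hence $\|h'/\mu_\nu-h\|\le2$. So $h'$ is resolving, and $\|h'\|\le(\nu+1)\epsilon_\nu$. By Lemma \ref{open} the point $x$ is free, and the first equation of (\ref{rel}) gives $\alpha=0$.

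Suppose $u=0$. Then $h'=0$, and again $\alpha=0$ unless $x=tp_i$. If $x=tp_i$ then $y=0$, because $y\ge0$ and $S_v$ is nonempty only for facets $v$ containing $p_i$.

Finally, let $\alpha=0$. If $\gamma_j\ne0$ then $\gamma'_j\ne0$, so $|u|=\epsilon_j$. This can hold for at most one $j$, and it implies that some $u_v$ is positive. Then $\beta_v=0$, and the middle equation of (\ref{rel}) gives $\gamma_j=0$ after all. So all coefficients vanish, and Lemma \ref{second} holds.

To prove the proposition, choose an integer $b$ with $0\le b<(\nu+1)|a|$. Let $z$ be the lattice point with $x=0$ and $y_j=1-\epsilon_j$, and with $u$ determined by
$$f_{v_0}(z)=1+b,\qquad f_v(z)=1\quad\text{for}\quad v\ne v_0 .$$
For large $t$ all functions in (\ref{sys2}) are positive at $z$. Only $u_v$, $y_j+|u|$ and $f_{v_0}$ can exceed $1$ there, and all of these vanish on the face $tP$.

Whenever a function $f$ has $f(z)>1$, we perform the wedge of [Haa]. We add a coordinate $w$, replace $f$ by the two functions $w$ and $f-w$, and replace $z$ by $(z,1)$. The old polytope is the face $w=0$ of the new one, and both new functions vanish on $tP$. Points lying over free points are free, and only one point lies over each $tp_i$. After $\sum_f(f(z)-1)$ wedges, every function has the value $1$ at $z$. All vertices are lattice points, being either free or among the $tp_i$. With $z$ as origin we have a reflexive polytope $Q$, and it is an odd extension of $P$.

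It remains to compute the dimension. At $z$ we have $|u|=t|a|-b+\mathrm{const}$, so
$$\dim Q=b+(\nu+1)|u|+\mathrm{const}=(\nu+1)|a|\,t-\nu b+\mathrm{const},$$
where the constants do not depend on $t$ or $b$. Since $\nu$ is prime to $(\nu+1)|a|$, every sufficiently large integer occurs. This proves the proposition.

We apply it to $P=P_{33}$. The polar polytope $\Delta=Q^*$ is reflexive. Its face fan $\Sigma^*$ is the normal fan of $Q$, so all cones of dimension $d-1$ in $\Sigma^*$ are smooth. By the proposition in Section \ref{failsec}, $X_\Sigma$ is not maximal. This completes the proof of Theorem \ref{thmC}.

\begin{thebibliography}{How2}
\bibitem[Bih]{Bih} F. Bihan, M. Franz, C. McCrory, J. van Hamel, \textit{Is every toric variety an M-variety?}, Manuscripta Math. \textbf{120} (2006), 217--232.
\bibitem[Bri]{Bri} M. Brion, \textit{The structure of the polytope algebra}, T\^ohoku Math. J. \textbf{49} (1997), 1--32.
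\bibitem[Ful]{Ful} W. Fulton, \textit{Introduction to Toric Varieties}, Princeton University Press, Princeton, NJ, 1993.
\bibitem[Gru]{Gru} B. Gr\"unbaum, \textit{Convex Polytopes}, 2nd ed., Springer, New York, 2003.
\bibitem[Haa]{Haa} C. Haase, I. V. Melnikov, \textit{The reflexive dimension of a lattice polytope}, arXiv:math/0406485.
\bibitem[How1]{How1} V. Hower, \textit{Hodge spaces of real toric varieties}, arXiv:0705.0516.
\bibitem[How2]{How2} V. Hower, \textit{A counterexample to the maximality of toric varieties}, arXiv:math/0611925.
\bibitem[Kim]{Kim} H. Kim, S. Venkatesh, \textit{Local cohomology and singular cohomology of toric varieties via mixed Hodge modules}, arXiv:2505.10417.
\bibitem[Mer]{Mer} N. D. Mermin, \textit{Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. \textbf{65} (1990), 3373--3376.
\bibitem[Sin]{Sin} A. Sine, \textit{Maximalit\'e des vari\'et\'es toriques de dimension 4}, arXiv:0803.3196.
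\end{thebibliography}

\end{document}
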